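\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asp}[thm]{Assumption}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\sa{\mathsf{a}}
\def\ssb{\mathsf{b}}
\def\sx{\mathsf{x}}
\def\sy{\mathsf{y}}
\def\be{\mathbf{e}}
\def\bi{\mathbf{i}}
\def\bj{\mathbf{j}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bx{\mathbf{x}}
\def\bal{\boldsymbol{\alpha}}
\def\bbe{\boldsymbol{\beta}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\Oprec{O_{\prec}}

\title{Kronecker-product random matrices by extrapolation from small minors}
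\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the resolvent estimates of Fan and Ma for the random matrix $A\otimes I+I\otimes B+\Theta\otimes\Xi$, where $A,B$ are independent Wigner matrices and $\Theta,\Xi$ are deterministic and diagonal. All of the estimates are recovered under the original assumptions, including the operator-norm bounds for the $n\times n$ blocks and the bound $n^{-1}$ for entries that are off-diagonal in both tensor factors. The proof replaces $A$ and $B$ by rescaled random minors. Up to a negligible error, a moment of the resolvent is then a bounded polynomial in the scale parameter, and its order of vanishing at zero gives the required power of $n$. The same argument yields Fan and Ma's asymptotics for a matrix least-squares problem.
\end{abstract}

\maketitle

\section{Introduction}

Random matrices with a Kronecker-product structure arise when the unknown of a high-dimensional problem is itself a matrix, on which random data act from both sides. An example is the quadratic relaxation of graph matching analyzed in \cite{FMWX}. Motivated by a least-squares problem of this kind, Fan and Ma \cite{FM} introduced the Kronecker deformed Wigner model
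\begin{equation}\label{eq:Q}
Q=A\otimes I+I\otimes B+\Theta\otimes\Xi\in\C^{n^2\times n^2},
\end{equation}
where $A,B$ are independent Wigner matrices and $\Theta,\Xi$ are deterministic and diagonal. For fixed $z\in\C^+$, they showed that the resolvent $G=(Q-z)^{-1}$ has a diagonal deterministic equivalent $G_0$, with error $n^{-1}$ for the normalized trace and $n^{-1/2}$ for bilinear forms. They also showed that its blocks and entries satisfy
\[
\|G_{ij}\|\prec n^{-1/2},\qquad
\|G_{ii}^{-1}-G_{jj}^{-1}-(\theta_i-\theta_j)\Xi\|\prec n^{-1/2},\qquad
G_{ij,\alpha\beta}\prec n^{-1}
\]
for $i\neq j$ and $\alpha\neq\beta$.

The proof in \cite{FM} extends the Dyson-equation analysis of Kronecker matrices with coefficients of fixed dimension \cite{AEKN,EKN} to coefficients in a von Neumann algebra. Its main obstacle is that non-commutative Khintchine inequalities involve the partial transpose of $G$, which the spectral bound on $G$ does not control well enough. This is overcome by a weak law obtained through analytic continuation, operator-valued fluctuation averaging, a Perron--Frobenius analysis of a stability operator in non-commutative $L^p$ spaces, and a bootstrap. The argument is applied once to each tensor factor.

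The purpose of this paper is to prove the same theorem without these steps. We treat the two tensor factors together, and we use no fixed-point equation and no matrix concentration inequality. The only external inputs are Chernoff--Hoeffding bounds, the standard net bound for operator norms, the Schur complement formula, and the formula for mixed moments of a semicircular element. No result of \cite{FM} is used. Their auxiliary theorem for general von Neumann coefficients \cite[Theorem 4.2]{FM} is not needed, and we do not reprove it.

Our approach has two close antecedents. Bourgain and Tzafriri \cite{BT} used the fact that a trace moment of a random submatrix is a polynomial in the sampling probability to extrapolate norm bounds from small submatrices to large ones; see also Tropp \cite{Tropp}. Chen, Garza-Vargas, Tropp, and van Handel \cite{CGTV} developed the polynomial method for strong convergence. There an expected spectral statistic is a rational function of $1/n$, and classical polynomial inequalities turn a trivial uniform bound into a quantitative expansion. This was applied in \cite{CGV} to the invariant ensembles, including tensor GUE models. We take from these works both the sampling parameter and the principle of extrapolation.

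A Wigner matrix with non-identically distributed entries does not belong to a given family indexed by the dimension, so we build a family from its own minors. The features particular to our argument are that the indices under study are always kept in the minor, that the free model is sampled in the same way, and that the rates are read off from an order of vanishing. The counting of walks is in the style of Wigner's moment method \cite[Section 2.1]{AGZ}, but we never need to estimate the number of walks of any type.

\subsection{Proof ideas}

Consider the bound $\|G_{ij}\|\prec n^{-1/2}$. After a truncation, $G$ is extremely close to a polynomial $P(A,B)$ of degree $n^{o(1)}$. Keep the indices $i,j$, keep every other index independently with probability $s^{-2}$, and multiply the resulting minor of $A$ by $s$. Treat $B$ similarly, keeping one index $\alpha$. For an even integer $q$, set
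\[
f(s)=\E\big[(P_{ij}P_{ij}^*)^{q/2}\big]_{\alpha\alpha},
\]
with $P$ evaluated at the two rescaled minors. The moment we want is $f(1)$, and $f$ has two properties.
\begin{enumerate}
\item It is bounded for $1\leq s\leq n^{1/2-o(1)}$. In this range the rescaled minors have norm $n^{o(1)}$, so $P$ is still close to a resolvent.
\item It is a polynomial in $s$ of degree $n^{o(1)}$ and is divisible by $s^q$. Indeed, in the expansion of $f$ over walks, each step contributes a factor $s$ and each sampled vertex a factor $s^{-2}$. A spanning forest pays for the vertices, and each of the $q$ walks between $i$ and $j$ must take a step outside this forest.
\end{enumerate}
Chebyshev's extrapolation inequality, applied to $f(s)/s^q$, then gives $|f(1)|\leq n^{-q/2+o(1)}$. The other moment estimates differ only in the order of vanishing. To identify $G_0$, we sample the semicircular operators with the same projections, and observe that the two resulting polynomials agree modulo $s^2$.

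\subsection{Notation and conventions}

We write $[n]=\{1,\ldots,n\}$, $\be_i$ for the standard basis vectors, $E_{ij}=\be_i\be_j^*$, and $\tr=n^{-1}\Tr$ on $\C^{n\times n}$. The operator norm is $\|\cdot\|$. For $M\in\C^{n\times n}\otimes\C^{n\times n}$, its blocks and entries are
\[
M_{ij}=(\be_i\otimes I)^*M(\be_j\otimes I),\quad
M_{\alpha\beta}=(I\otimes\be_\alpha)^*M(I\otimes\be_\beta),\quad
M_{ij,\alpha\beta}=(\be_i\otimes\be_\alpha)^*M(\be_j\otimes\be_\beta).
\]
The expectation over $A$, with all other randomness held fixed, is $\E_A$, and similarly for $\E_B$.

As in \cite{EKY}, $X\prec\zeta$ or $X=\Oprec(\zeta)$ means that $\P[|X|>n^\epsilon\zeta]\leq n^{-D}$ for all fixed $\epsilon,D>0$ and all $n\geq n_0(\epsilon,D)$, uniformly in the parameters. For matrices this refers to the operator norm. Constants $C$ may depend on $\upsilon,\delta$, on the moment bounds below, and on any fixed moment order. Throughout, $D>0$ is an arbitrary fixed exponent and $n$ is sufficiently large.

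\section{Model and main results}

\subsection{Kronecker deformed Wigner model}

The assumptions are those of \cite{FM}.

\begin{asp}\label{asp:Wigner}
The matrices $A,B\in\C^{n\times n}$ are Hermitian, and the entries $(a_{ij},b_{ij})_{i\leq j}$ are independent and centered. They satisfy $\E|a_{ij}|^2=\E|b_{ij}|^2=1/n$ for $i\neq j$, and $\E|a_{ij}|^p,\E|b_{ij}|^p\leq C_pn^{-p/2}$ for all $i,j$ and $p\geq2$. The matrices $\Theta=\diag(\theta_i)$ and $\Xi=\diag(\xi_\alpha)$ are real and deterministic, with $\|\Theta\|,\|\Xi\|\leq\upsilon$.
\end{asp}

\begin{asp}\label{asp:free}
$\cA$ is a von Neumann algebra with a faithful normal tracial state $\tau$. It contains $\cM=\C^{n\times n}$ as a unital subalgebra, on which $\tau=\tr$. It also contains standard semicircular elements $\sa,\ssb$, each free of $\cM$.
\end{asp}

Let $\cD\subset\cM$ be the diagonal matrices, and let $\tau^\cD(\sx)=\sum_i n\tau(\sx E_{ii})E_{ii}$. For $Q$ as in \eqref{eq:Q} and $z\in\C^+$, define
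\begin{gather*}
G=(Q-z)^{-1},\qquad m(z)=n^{-2}\Tr G,\qquad
\mathsf g=(\sa\otimes1+1\otimes\ssb+\Theta\otimes\Xi-z)^{-1},\\
G_0=(\tau^\cD\otimes\tau^\cD)[\mathsf g],\qquad m_0(z)=(\tau\otimes\tau)[\mathsf g]=n^{-2}\Tr G_0.
\end{gather*}
The following is \cite[Theorem 2.4]{FM}.

\begin{thm}\label{thm:main}
Fix $\upsilon,\delta>0$, and suppose Assumptions \ref{asp:Wigner} and \ref{asp:free} hold. The following estimates are uniform over $|z|\leq\upsilon$ with $\Im z\geq\delta$, and over $i\neq j$ and $\alpha\neq\beta$.
\begin{enumerate}[(a)]
\item (Stieltjes transform) $m(z)-m_0(z)\prec n^{-1}$.
\item (Resolvent blocks) $\|G_{ij}\|,\|G_{\alpha\beta}\|\prec n^{-1/2}$, and
\begin{equation}\label{eq:diagblocks}
\|G_{ii}^{-1}-G_{jj}^{-1}-(\theta_i-\theta_j)\Xi\|\prec n^{-1/2},\qquad
\|G_{\alpha\alpha}^{-1}-G_{\beta\beta}^{-1}-(\xi_\alpha-\xi_\beta)\Theta\|\prec n^{-1/2}.
\end{equation}
\item (Resolvent entries)
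\[
(G-G_0)_{ii,\alpha\alpha}\prec n^{-1/2},\qquad
G_{ii,\alpha\beta},\,G_{ij,\alpha\alpha}\prec n^{-1/2},\qquad
G_{ij,\alpha\beta}\prec n^{-1}.
\]
\item (Bilinear forms) Uniformly over deterministic $\bu,\bv,\bu',\bv'\in\C^n$ of norm at most $\upsilon$,
\[
(\bu\otimes\bv)^*(G-G_0)(\bu'\otimes\bv')\prec n^{-1/2}.
\]
\end{enumerate}
\end{thm}

\subsection{Application to a least-squares problem}

For real $A,B$ and $\bu,\bv\in\R^n$, let $\widehat X$ minimize
\[
\mathcal F(X)=\frac12\|XA+BX\|_F^2+\frac12\sum_{i,j}\xi_i\theta_jx_{ij}^2
\quad\text{over } X\in\R^{n\times n}\text{ with }n^{-1}\bv^*X\bu=1.
\]
For $\bu',\bv'\in\R^n$, set
\[
T(\bu',\bv')=(\tau\otimes\tau)\Big[(\diag\bu'\otimes\diag\bv')\big[(\sa\otimes1+1\otimes\ssb)^2+\Theta\otimes\Xi\big]^{-1}(\diag\bu\otimes\diag\bv)\Big].
\]
The next statement is \cite[Theorem 2.5]{FM}, with the test vectors ordered as in the proof given there.

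\begin{thm}\label{thm:LS}
Fix $\upsilon,\delta>0$, and suppose Assumptions \ref{asp:Wigner} and \ref{asp:free} hold with $A,B$ real. Uniformly over $\Theta,\Xi\geq\delta I$, $\upsilon^{-1}\sqrt n\leq\|\bu\|_2,\|\bv\|_2\leq\upsilon\sqrt n$, and $\|\bu'\|_2,\|\bv'\|_2\leq\upsilon\sqrt n$,
\[
\mathcal F(\widehat X)=\frac1{2T(\bu,\bv)}+\Oprec(n^{-1/2}),\qquad
\frac1n{\bv'}^*\widehat X\bu'=\frac{T(\bu',\bv')}{T(\bu,\bv)}+\Oprec(n^{-1/2}).
\]
\end{thm}

\section{Preliminaries}

This section collects the elementary tools. Section \ref{sec:general} contains the main argument, and Sections \ref{sec:kronecker} and \ref{sec:LS} deduce the two theorems from it.

\subsection{Stochastic domination and truncation}

We use two consequences of Markov's inequality. Let $\zeta\geq n^{-C}$ be deterministic. First, a random scalar or $n\times n$ matrix $M$ satisfies $M\prec\zeta$ if
\begin{equation}\label{eq:markov}
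\E\tr(MM^*)^{q/2}\prec\zeta^q\quad\text{for every fixed even }q,
\end{equation}
since $\|M\|^q\leq n\tr(MM^*)^{q/2}$. Second, if $\|M\|\leq n^C$ surely, then $M\prec\zeta$ is equivalent to $\E\|M\|^q\prec\zeta^q$ for all fixed $q$. Such a bound is therefore preserved by conditional expectations.

\begin{lem}[Truncation]\label{lem:trunc}
There are an integer $\kappa=\kappa(n)$ with $\log n\leq\kappa\leq n^{o(1)}$, and matrices $\widehat A,\widehat B$ satisfying Assumption \ref{asp:Wigner}, whose entries are bounded by $\kappa n^{-1/2}$ and for which $\|A-\widehat A\|,\|B-\widehat B\|\prec n^{-D}$.
\end{lem}

\begin{proof}
Choose $k=k(n)\to\infty$ so slowly that $C_{k^2}\leq n$, and let $\kappa=\lceil4n^{1/k}+\log n\rceil$. For $x=\sqrt n\,a_{ij}$, we have $\P[|x|>\kappa/4]\leq C_{k^2}n^{-k}\leq n^{1-k}$. Put $\tilde x=x\mathbf 1\{|x|\leq\kappa/4\}$. By Cauchy--Schwarz, every fixed moment of $|x-\tilde x|$ is $O(n^{-D})$. Hence $\E\tilde x=O(n^{-D})$, and for $i\neq j$ the standard deviation $\sigma$ of $\tilde x$ is $1+O(n^{-D})$. Set $\sqrt n\,\hat a_{ij}=(\tilde x-\E\tilde x)/\sigma$, taking $\sigma=1$ if $i=j$. This is bounded by $\kappa$, and $a_{ij}-\hat a_{ij}\prec n^{-D}$. Define $\widehat B$ in the same way.
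\end{proof}

\subsection{Walks}

A \emph{walk} is a sequence $w=(w_0,\ldots,w_\ell)$ in $[n]$, of length $|w|=\ell\geq0$. It is \emph{closed} if $w_0=w_\ell$. Its steps traverse the undirected edges $\{w_{k-1},w_k\}$, which may be loops.

Let $W=(w^1,\ldots,w^q)$ be a family of walks, where $w^k$ runs from $i_k$ to $j_k$. The graph of $W$ consists of the visited vertices and traversed edges, and the endpoints $i_k,j_k$ are its \emph{roots}. Let $\mu_e$ be the total number of traversals of the edge $e$, and let $v(W)$ be the number of non-root vertices. Define
\[
\chi(W)=\sum_k|w^k|-2v(W).
\]
We call $W$ \emph{admissible} if $\mu_e\geq2$ for every edge of its graph. We call it \emph{linked} if every walk is closed and shares an edge with another walk of the family. Finally, for $\bi=(i_1,\ldots,i_q)$ and $\bj=(j_1,\ldots,j_q)$, set
\begin{align*}
o(\bi,\bj)&=\#\{k:i_k\neq j_k\},\\
t(\bi,\bj)&=\#\{\text{indices occurring exactly once in }(i_1,\ldots,i_q,j_1,\ldots,j_q)\},\\
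r(\bi)&=\#\{i_1,\ldots,i_q\}.
\end{align*}

\begin{lem}\label{lem:count}
Let $W$ be admissible.
\begin{enumerate}[(a)]
\item $\chi(W)\geq o(\bi,\bj)+t(\bi,\bj)\geq0$.
\item If $W$ is linked, then $\chi(W)\geq\max(q,2r(\bi))$.
\item If $W$ is a single closed walk and $\chi(W)\leq1$, then its graph is a tree, and each edge is traversed once in each direction.
\end{enumerate}
\end{lem}

\begin{proof}
Every vertex is connected to a root, so the graph has a spanning forest $F$ with exactly one root in each tree. This forest has $v(W)$ edges. Hence
\begin{equation}\label{eq:forest}
\chi(W)=\sum_{e\in F}(\mu_e-2)+\sum_{e\notin F}\mu_e,
\end{equation}
and every summand is nonnegative.

(a) For a root $i$, let $c_i$ count the steps that enter or leave its tree, and let $k_i$ count the walks with exactly one endpoint equal to $i$. These $k_i$ walks cross the boundary of the tree an odd number of times, and all others an even number of times. So $c_i\geq k_i$ and $c_i\equiv k_i\pmod2$. Admissibility excludes $c_i=1$, so $c_i\geq k_i+2$ whenever $i$ occurs exactly once as an endpoint. Each crossing step lies outside $F$ and is counted for two roots. Thus $2\chi(W)\geq\sum_ic_i\geq2o(\bi,\bj)+2t(\bi,\bj)$.

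(b) Assign to each walk one of its edges: an edge outside $F$ if it has one, and otherwise an edge that it shares with another walk. Suppose $k\geq1$ walks are assigned to $e$. If $e\notin F$, then $\mu_e\geq k$. If $e\in F$, these are closed walks within a forest, so each traverses $e$ at least twice. As $e$ is shared, $\mu_e\geq\max(2k,3)\geq k+2$. In both cases $e$ contributes at least $k$ to \eqref{eq:forest}, so $\chi(W)\geq q$.

For $\chi(W)\geq2r(\bi)$, it suffices to show that a connected component with $N$ vertices carries at least $2N$ steps. If it is not a tree, it has at least $N$ edges, each with $\mu_e\geq2$. If it is a tree, it has $N-1$ edges, one of which is shared by two closed walks and so has $\mu_e\geq4$.

(c) By \eqref{eq:forest} there is no edge outside $F$, so the graph is a tree. A closed walk in a tree traverses each edge equally often in the two directions. So all $\mu_e$ are even, and \eqref{eq:forest} forces $\mu_e=2$.
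\end{proof}

For a walk $w$ and $\sx\in\cA$, define
\[
\sx_w=E_{w_0w_0}\,\sx\,E_{w_1w_1}\cdots\sx\,E_{w_\ell w_\ell}.
\]
For the matrix $A$, this is $A_w=a_wE_{w_0w_\ell}$ with $a_w=\prod_ka_{w_{k-1}w_k}$, and similarly $B_w=b_wE_{w_0w_\ell}$. Taking the adjoint of $A_w$, or the complex conjugate of $a_w$, reverses the walk. For closed $w$, the free analogue of $\E a_w$ is $\phi(w)=n\tau(\sa_w)=n\tau(\ssb_w)$.

We recall the following formula \cite[Theorem 14.4 and Lecture 22]{NS}. For $d_1,\ldots,d_\ell\in\cD$,
\begin{equation}\label{eq:semicircle}
\tau(\sa d_1\sa d_2\cdots\sa d_\ell)=\sum_{\pi}\ \prod_{V\text{ cycle of }\pi\gamma}\tau\Big(\prod_{k\in V}d_k\Big).
\end{equation}
Here $\pi$ ranges over the non-crossing pairings of $[\ell]$, viewed as permutations, and $\gamma=(1\,2\cdots\ell)$. There are at most $2^\ell$ such pairings, and each $\pi\gamma$ has $\ell/2+1$ cycles.

\begin{lem}\label{lem:weights}
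The following statements hold, and likewise for $B$ and $\ssb$.
\begin{enumerate}[(a)]
\item $\E\prod_ka_{w^k}=0$ unless $W$ is admissible. For closed walks, $\E\prod_k(a_{w^k}-\E a_{w^k})=0$ unless $W$ is admissible and linked.
\item For a closed walk $w$, $\phi(w)=0$ unless $w$ is admissible, and $\phi(w)=\E a_w$ if $\chi(w)\leq1$.
\item $\|\Pi\sa\Pi\|\leq2\tau(\Pi)^{1/2}$ for every projection $\Pi\in\cD$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose an edge is traversed only once, say by $w^k$. Then $\E a_{w^k}=0$, and both products contain a centered entry of $A$ that is independent of the remaining factors. If $w^k$ shares no edge with the other walks, then the centered factor $a_{w^k}-\E a_{w^k}$ is independent of the others.

(b) The case $\ell=0$ is trivial. Otherwise take $d_k=E_{w_kw_k}$ in \eqref{eq:semicircle}. A pairing $\pi$ contributes $n^{-\ell/2}$ to $\phi(w)$ if $w_{k-1}=w_{\pi(k)}$ for all $k$, and contributes zero otherwise. This condition says that paired steps are reversals of each other, so it requires $w$ to be admissible. If $w$ is admissible and $\chi(w)\leq1$, then by Lemma \ref{lem:count}(c) there is exactly one pairing of steps with their reversals. It is non-crossing because the graph is a tree. So $\phi(w)=n^{-\ell/2}=\E a_w$. If $w$ is not admissible, both sides vanish.

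(c) By \eqref{eq:semicircle}, $\tau((\Pi\sa\Pi)^{2k})\leq(4\tau(\Pi))^k$. Take $2k$-th roots and use that $\tau$ is faithful.
\end{proof}

\subsection{Polynomial extrapolation}

The next lemma is a form of the classical Chebyshev--Bernstein bound on the growth of a polynomial outside an interval.

\begin{lem}\label{lem:extrap}
Let $d\geq2$ and $h\geq0$ be integers, and let $S\geq d^2$. If $f(s)$ is a complex polynomial of degree at most $d$ that is divisible by $s^h$, then
\[
|f(1)|\leq9\,(d^2/S)^h\max_{1\leq s\leq S}|f(s)|.
\]
\end{lem}

\begin{proof}
On $J=[S/d^2,S]$, the polynomial $g(s)=f(s)/s^h$ is bounded by $M=(d^2/S)^h\max_{[1,S]}|f|$. Let $L$ be the decreasing affine map taking $[-1,1]$ onto $J$. It vanishes at $\frac{d^2+1}{d^2-1}=\frac12(\rho+\rho^{-1})$, where $\rho=\frac{d-1}{d+1}$. Since $1\in[0,S/d^2]$, we have $1=L(\frac12(\zeta_0+\zeta_0^{-1}))$ for some $\zeta_0\in[\rho,1]$. The polynomial
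\[
\zeta\mapsto\zeta^d\,g\big(L(\tfrac12(\zeta+\zeta^{-1}))\big)
\]
is bounded by $M$ on the unit circle, and hence at $\zeta_0$. Therefore $|f(1)|=|g(1)|\leq\rho^{-d}M\leq9M$.
\end{proof}

\section{Analysis of a generalized resolvent}\label{sec:general}

For self-adjoint $\sx,\sy\in\cA$, let $K(\sx,\sy)$ be either of
\begin{align}
&\sx\otimes1+1\otimes\sy+\Theta\otimes\Xi-z,&&\text{where }|z|\leq\upsilon\text{ and }\Im z\geq\delta,\label{eq:K1}\\
&(\sx\otimes1+1\otimes\sy)^2+\Theta\otimes\Xi,&&\text{where }\Theta,\Xi\geq\delta I.\label{eq:K2}
\end{align}
In both cases, for all self-adjoint $\sx,\sy$,
\begin{equation}\label{eq:Kbounds}
\|K(\sx,\sy)^{-1}\|\leq C,\qquad\|K(\sx,\sy)\|\leq C(1+\|\sx\|+\|\sy\|)^2.
\end{equation}
Define
\[
R=K(A,B)^{-1},\qquad\mathring R=R-\E_AR,\qquad R_0=(\tau^\cD\otimes\tau^\cD)[K(\sa,\ssb)^{-1}].
\]
The matrix $R_0$ is diagonal, with $(R_0)_{ii,\alpha\alpha}=\psi_{i\alpha}(K(\sa,\ssb)^{-1})$. Here $\psi_{i\alpha}=n^2(\tau\otimes\tau)[(E_{ii}\otimes E_{\alpha\alpha})\,\cdot\,]$ is a state, and so is bounded by the operator norm.

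Throughout this section, Assumptions \ref{asp:Wigner} and \ref{asp:free} hold, and in addition
\begin{equation}\label{eq:bounded}
|a_{ij}|,|b_{ij}|\leq\kappa n^{-1/2}\quad\text{for all }i,j,
\end{equation}
with $\kappa$ as in Lemma \ref{lem:trunc}. This setting is symmetric under exchange of the tensor factors, so each statement below has a counterpart with $A$ and $B$ exchanged.

\begin{thm}\label{thm:general}
Uniformly over $i\neq j$, $\alpha\neq\beta$, and deterministic $\bu,\bv,\bu',\bv'\in\C^n$ of norm at most $\upsilon$:
\begin{enumerate}[(a)]
\item $n^{-2}\Tr(R-R_0)\prec n^{-1}$.
\item $\|R_{ij}\|\prec n^{-1/2}$ and $\|\mathring R_{ii}\|\prec n^{-1/2}$.
\item $(R-R_0)_{ii,\alpha\alpha}\prec n^{-1/2}$ and $R_{ij,\alpha\beta}\prec n^{-1}$.
\item $(\bu\otimes\bv)^*(R-R_0)(\bu'\otimes\bv')\prec n^{-1/2}$.
\end{enumerate}
\end{thm}

\subsection{Random minors}

Fix an integer $q\geq1$ and sets $\cI,\cJ\subset[n]$ of size at most $2q$. Let
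\[
1\leq s\leq S:=\sqrt n/\kappa^5.
\]
Let $\Pi\in\cD$ be the projection onto a random set of indices that contains $\cI$, and that contains each other index independently with probability $s^{-2}$. Define $\Pi'$ in the same way from $\cJ$, with $\Pi,\Pi',A,B$ independent. Set
\[
A(s)=s\Pi A\Pi,\qquad B(s)=s\Pi'B\Pi',\qquad\sa(s)=s\Pi\sa\Pi,\qquad\ssb(s)=s\Pi'\ssb\Pi'.
\]
At $s=1$ these are $A,B,\sa,\ssb$. The bounds below are uniform in $s,\cI,\cJ$.

\begin{lem}\label{lem:norm}
These four operators always have norm at most $n$. With probability at least $1-4e^{-\kappa^{10}}$, they all have norm at most $20\kappa$.
\end{lem}

\begin{proof}
The first claim follows from $\|A\|\leq\|A\|_F\leq\kappa\sqrt n$ and $\|\sa\|=2$. For the second, let $\lambda=n/s^2\geq\kappa^{10}$. By the Chernoff bound, the rank $N$ of $\Pi$ is at most $2q+3\lambda\leq4\lambda$, except with probability $e^{(e-1)\lambda-3\lambda}\leq e^{-\lambda}$. Condition on such a $\Pi$. Then $\|\sa(s)\|\leq2s\sqrt{N/n}\leq4$ by Lemma \ref{lem:weights}(c).

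For a unit vector $\bx$ in the range of $\Pi$, the quadratic form $\bx^*A(s)\bx$ is a sum of independent centered real terms indexed by $k\leq l$. By \eqref{eq:bounded}, these are bounded in absolute value by constants $c_{kl}$ with $\sum c_{kl}^2\leq2\kappa^2/\lambda$. Hoeffding's inequality gives
\[
\P[|\bx^*A(s)\bx|>10\kappa]\leq2\exp\Big(-\frac{100\kappa^2}{2\sum c_{kl}^2}\Big)\leq2e^{-25\lambda}.
\]
The unit sphere of the range of $\Pi$ has a $\frac14$-net of size at most $9^{2N}\leq e^{18\lambda}$, and $\|A(s)\|$ is at most twice the maximum of $|\bx^*A(s)\bx|$ over this net \cite[Sections 4.2 and 4.4]{Ver}. So $\|A(s)\|\leq20\kappa$, except with probability $2e^{-7\lambda}\leq e^{-\lambda}$. The same argument applies to $B(s)$ and $\ssb(s)$.
\end{proof}

We approximate $K^{-1}$ by a truncated Neumann series. With $K=K(\sx,\sy)$, let
\[
P(\sx,\sy)=\kappa^{-5}\sum_{k=0}^{\kappa^7-1}(1-\kappa^{-5}K^*K)^kK^*.
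\]

\begin{lem}\label{lem:approx}
Let $(\sx,\sy)$ be $(A(s),B(s))$ or $(\sa(s),\ssb(s))$. For each fixed $p\geq1$,
\[
\E\|P(\sx,\sy)-K(\sx,\sy)^{-1}\|^p\leq n^{-D},\qquad\E\|P(\sx,\sy)\|^p\leq C.
\]
\end{lem}

\begin{proof}
Summing the geometric series gives $K^{-1}-P=(1-\kappa^{-5}K^*K)^{\kappa^7}K^{-1}$. On the event of Lemma \ref{lem:norm}, \eqref{eq:Kbounds} gives $C^{-1}\leq K^*K\leq\kappa^5$, so this difference has norm at most $Ce^{-\kappa^2/C}$. Off this event, $\|K\|\leq Cn^2$, so its norm is at most $n^{5\kappa^7}\leq e^{5\kappa^8}$. The $p$-th moment is thus at most
\[
(Ce^{-\kappa^2/C})^p+4e^{5p\kappa^8-\kappa^{10}}\leq n^{-D},
\]
because $\kappa\geq\log n$. The second bound now follows from \eqref{eq:Kbounds}.
\end{proof}

Each of $\sx\otimes1$, $1\otimes\sy$, and $\Theta\otimes\Xi$ is a linear combination of tensors $\sx_w\otimes\sy_{w'}$. A product $\sx_w\sx_{\tilde w}$ is either zero or the element associated to the concatenated walk. Hence
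\begin{equation}\label{eq:expand}
P(\sx,\sy)=\sum_{|w|+|w'|\leq4\kappa^7}c(w,w')\,\sx_w\otimes\sy_{w'},
\end{equation}
with deterministic coefficients that do not depend on $\sx,\sy$. The size of these coefficients will play no role.

If the endpoints of $w$ lie in $\cI$, then replacing $\sx$ by $s\Pi\sx\Pi$ multiplies $\sx_w$ by the scalar
\[
\eta_w=s^{|w|}\,\mathbf 1\{\Pi\text{ keeps every vertex of }w\}.
\]
Each non-root vertex is kept with probability $s^{-2}$. So for any family $W$ whose set of roots is $\cI$,
\begin{equation}\label{eq:key}
\E\prod_k\eta_{w^k}=s^{\chi(W)}.
\end{equation}
The same holds for $\Pi'$ and $\cJ$.

\subsection{Moment estimates}

In the next statement, $X^\sharp$ stands for either $X$ or $X^*$, and the choice may differ from factor to factor.

\begin{prop}\label{prop:moments}
For each fixed $q\geq1$, uniformly over all indices:
\begin{enumerate}[(a)]
\item With $h=o(\bi,\bj)+t(\bi,\bj)+o(\bal,\bbe)+t(\bal,\bbe)$,
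\[
\E\prod_{k=1}^q(R_{i_kj_k,\alpha_k\beta_k})^\sharp\prec n^{-h/2}.
\]
\item If $i\neq j$, then for a product of $q$ blocks,
\[
\E\big[(R_{ij})^\sharp\cdots(R_{ij})^\sharp\big]_{\alpha\alpha}\prec n^{-q/2}.
\]
\item With $h=\max(q,2r(\bi))$,
\[
\E\big[(\mathring R_{i_1i_1})^\sharp\cdots(\mathring R_{i_qi_q})^\sharp\big]_{\alpha\alpha}\prec n^{-h/2}.
\]
\item $\E R_{ii,\alpha\alpha}-(R_0)_{ii,\alpha\alpha}\prec n^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $h=q$ in (b), and put $q=1$ and $h=2$ in (d). In every case we must then prove the bound $n^{-h/2}$, where $h\leq6q$.

Let $\cI$ and $\cJ$ be the sets of Roman and Greek indices that appear on the left side, and write $P_s=P(A(s),B(s))$. Define $f(s)$ from the left side by making the substitutions
\[
R\mapsto P_s,\qquad\mathring R\mapsto P_s-\E_AP_s,\qquad
(R_0)_{ii,\alpha\alpha}\mapsto\E\,\psi_{i\alpha}\big(P(\sa(s),\ssb(s))\big).
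\]
Here $\E$ includes the average over $\Pi,\Pi'$, while $\E_A$ holds them fixed. By Lemma \ref{lem:approx} and the inequalities of H\"older and Jensen, $|f(s)|\leq C$ on $[1,S]$, and $f(1)$ differs from the original left side by $O(n^{-D})$.

Now insert \eqref{eq:expand} into each factor, and average over $\Pi,\Pi'$ using \eqref{eq:key}. This writes $f(s)$ as a finite linear combination, with coefficients independent of $s$, of terms
\[
\omega(W,W')\,s^{\chi(W)+\chi(W')}.
\]
The families $W,W'$ have root sets $\cI,\cJ$ and total length at most $d=4q\kappa^7$. Adjoints reverse some of the walks, which does not affect $o$ or $t$. We check in each case that $\omega(W,W')\neq0$ implies $\chi(W)+\chi(W')\geq h$, using Lemma \ref{lem:weights} to discard terms.
\begin{enumerate}[(a)]
\item The family $W$ consists of $q$ walks joining $i_k$ and $j_k$, the family $W'$ consists of $q$ walks joining $\alpha_k$ and $\beta_k$, and
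\[
\omega=\E\prod_{w\in W}a_w\cdot\E\prod_{w'\in W'}b_{w'}.
\]
If $\omega\neq0$, both families are admissible, and Lemma \ref{lem:count}(a) applies to each.

\item The family $W$ consists of $q$ walks joining $i$ and $j$. Multiplying the blocks concatenates the walks in the second tensor factor, so $W'$ is a single closed walk $w'$ at $\alpha$. We have
\[
\omega=\E\prod_{w\in W}a_w\cdot\E b_{w'}.
\]
If $\omega\neq0$, Lemma \ref{lem:count}(a) gives $\chi(W)\geq q$ and $\chi(w')\geq0$.

\item The family $W$ consists of closed walks at $i_1,\ldots,i_q$, the walk $w'$ is as in (b), and
\[
\omega=\E\prod_{w\in W}(a_w-\E a_w)\cdot\E b_{w'}.
\]
If $\omega\neq0$, then $W$ is admissible and linked, and $w'$ is admissible. So $\chi(W)\geq h$ by Lemma \ref{lem:count}(b), and $\chi(w')\geq0$.

\item The families are single closed walks $w$ at $i$ and $w'$ at $\alpha$. The coefficients in \eqref{eq:expand} are the same for the matrix model and the free model, so
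\[
\omega=\E a_w\,\E b_{w'}-\phi(w)\phi(w').
\]
Both products vanish unless $w$ and $w'$ are admissible, in which case $\chi(w),\chi(w')\geq0$. If also $\chi(w)+\chi(w')\leq1$, the two products are equal by Lemma \ref{lem:weights}(b).
\end{enumerate}
Thus $f$ is a polynomial of degree at most $d$ that is divisible by $s^h$. Since $\kappa\leq n^{o(1)}$, we have $S\geq d^2$, and Lemma \ref{lem:extrap} gives
\[
|f(1)|\leq C\Big(\frac{16q^2\kappa^{19}}{\sqrt n}\Big)^h\prec n^{-h/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Let $q$ be a fixed even integer. We apply the criterion \eqref{eq:markov} to each quantity in turn.

\emph{Blocks and off-diagonal entries.} Averaging Proposition \ref{prop:moments}(b) over $\alpha$ gives $\|R_{ij}\|\prec n^{-1/2}$. In the same way, Proposition \ref{prop:moments}(c) with $i_1=\cdots=i_q$ gives $\|\mathring R_{ii}\|\prec n^{-1/2}$. For $i\neq j$ and $\alpha\neq\beta$, Proposition \ref{prop:moments}(a) applies to $\E|R_{ij,\alpha\beta}|^q$ with $h=2q$, and gives $R_{ij,\alpha\beta}\prec n^{-1}$.

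\emph{Trace and diagonal entries.} Let $M=n^{-1}\sum_i\mathring R_{ii}$. There are at most $Cn^r$ tuples $\bi$ with $r(\bi)=r$, so Proposition \ref{prop:moments}(c) gives
\[
\E\tr(MM^*)^{q/2}\prec n^{-q}\sum_{\bi\in[n]^q}n^{-r(\bi)}\leq Cn^{-q}.
\]
Hence $n^{-2}\Tr\mathring R=\tr M\prec n^{-1}$. Now decompose
\[
R-R_0=\mathring R+\E_A[R-\E_BR]+(\E R-R_0).
\]
We have shown that the first term has normalized trace $\Oprec(n^{-1})$ and diagonal entries $\Oprec(n^{-1/2})$. The same holds for $R-\E_BR$ by symmetry, and these bounds are preserved by $\E_A$ because $\|R\|\leq C$. The diagonal entries of the last term are $\Oprec(n^{-1})$ by Proposition \ref{prop:moments}(d). This completes the proof of (a), (b), and (c).

\emph{Bilinear forms.} By part (c) and Cauchy--Schwarz, the diagonal entries of $R-R_0$ contribute $\Oprec(n^{-1/2})$. The remaining contribution is
\[
Y=\sum_{(i,\alpha)\neq(j,\beta)}\bar u_i\bar v_\alpha R_{ij,\alpha\beta}\,u_j'v_\beta'.
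\]
Every term in the expansion of $\E|Y|^q$ has $o(\bi,\bj)+o(\bal,\bbe)\geq q$. So Proposition \ref{prop:moments}(a) gives
\[
\E|Y|^q\prec n^{-q/2}\,\Sigma(\bu,\bu')\,\Sigma(\bv,\bv'),\qquad
\Sigma(\bu,\bu')=\sum_{\bi,\bj\in[n]^q}n^{-t(\bi,\bj)/2}\prod_{k=1}^q|u_{i_k}u'_{j_k}|.
\]
As in \cite[Appendix C]{FM}, group the terms of $\Sigma$ by the partition of the $2q$ positions into blocks of equal indices. Let $y_i=|u_i|+|u_i'|$, so that $\|\mathbf y\|_2\leq2\upsilon$. A singleton block contributes a factor of at most $n^{-1/2}\sum_iy_i\leq2\upsilon$. A block of size $k\geq2$ contributes at most $\sum_iy_i^k\leq(2\upsilon)^k$. Hence $\Sigma\leq C$ and $Y\prec n^{-1/2}$, which proves (d). \qed

\section{Analysis of the Kronecker deformed Wigner model}\label{sec:kronecker}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K$ as in \eqref{eq:K1}, so that $R=G$ and $R_0=G_0$. From $\Im G=(\Im z)G^*G\geq\delta\|Q-z\|^{-2}$, the diagonal blocks of $G$ are invertible, with
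\begin{equation}\label{eq:invbound}
\|G_{ii}^{-1}\|,\ \|G_{\alpha\alpha}^{-1}\|\leq\delta^{-1}\|Q-z\|^2.
\end{equation}

Suppose first that \eqref{eq:bounded} holds. Note that $G_{ij,\alpha\alpha}$ and $G_{ii,\alpha\beta}$ are entries of $G_{ij}$ and $G_{\alpha\beta}$. So Theorem \ref{thm:general} and its symmetric counterpart give every claim except \eqref{eq:diagblocks}.

By Lemma \ref{lem:norm} with $s=1$, the right side of \eqref{eq:invbound} is $\Oprec(1)$, and is surely at most $Cn^2$. Let $G'$ be the resolvent with $A$ replaced by an independent copy $A'$. Theorem \ref{thm:general}(b) gives $G_{ii}-G_{ii}'\prec n^{-1/2}$, and hence
\[
G_{ii}^{-1}-(G_{ii}')^{-1}=G_{ii}^{-1}(G_{ii}'-G_{ii})(G_{ii}')^{-1}\prec n^{-1/2}.
\]
Averaging over $A'$ yields $G_{ii}^{-1}=\E_A[G_{ii}^{-1}]+\Oprec(n^{-1/2})$.

To compute this expectation, let $G^{(i)}$ be the inverse of $Q-z$ with its $i$-th block row and column deleted. The Schur complement identities read
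\[
G_{ii}^{-1}=a_{ii}+B+\theta_i\Xi-z-\sum_{k,l\neq i}a_{ik}G^{(i)}_{kl}a_{li},\qquad
G^{(i)}_{kk}=G_{kk}-G_{ki}G_{ii}^{-1}G_{ik}.
\]
The matrix $G^{(i)}$ is independent of the $i$-th row of $A$, and $\E[a_{ik}a_{li}]=n^{-1}\mathbf 1\{k=l\}$. Moreover, $G^{(i)}_{kk}=G_{kk}+\Oprec(n^{-1})$ by Theorem \ref{thm:general}(b). Therefore
\[
G_{ii}^{-1}=B+\theta_i\Xi-z-\frac1n\sum_{k=1}^n\E_AG_{kk}+\Oprec(n^{-1/2}).
\]
Subtracting the same identity for $j$ proves the first estimate of \eqref{eq:diagblocks}. The second follows by symmetry.

In general, let $\widehat Q$ and $\widehat G$ be formed from the matrices $\widehat A,\widehat B$ of Lemma \ref{lem:trunc}. Then $\|G-\widehat G\|\leq\delta^{-2}\|Q-\widehat Q\|\prec n^{-D}$, and $\|Q\|,\|\widehat Q\|\prec1$. By \eqref{eq:invbound}, the inverses of the diagonal blocks of $G$ and $\widehat G$ also differ by $\Oprec(n^{-D})$. Since $G_0$ is unchanged by the truncation, all of the estimates pass from $\widehat G$ to $G$.
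\end{proof}

\section{Analysis of the least-squares problem}\label{sec:LS}

\begin{proof}[Proof of Theorem \ref{thm:LS}]
Take $K$ as in \eqref{eq:K2}, and let $R=K(A,B)^{-1}$. We vectorize as in \cite{FM}. If $\bx$ is obtained by stacking the columns of $X$, then $\mathcal F(X)=\frac12\bx^*R^{-1}\bx$ and $\bv^*X\bu=(\bu\otimes\bv)^*\bx$. The minimizer is thus proportional to $R(\bu\otimes\bv)$. Writing $T_n(\bu',\bv')=n^{-2}(\bu'\otimes\bv')^*R(\bu\otimes\bv)$, we obtain
\[
\mathcal F(\widehat X)=\frac1{2T_n(\bu,\bv)},\qquad
\frac1n{\bv'}^*\widehat X\bu'=\frac{T_n(\bu',\bv')}{T_n(\bu,\bv)}.
\]
By the formula for the entries of $R_0$, we also have $T(\bu',\bv')=n^{-2}(\bu'\otimes\bv')^*R_0(\bu\otimes\bv)$.

Lemmas \ref{lem:trunc} and \ref{lem:norm} show that truncation changes $K(A,B)$, and hence $R$, by $\Oprec(n^{-D})$. So Theorem \ref{thm:general}(d) gives $T_n(\bu',\bv')-T(\bu',\bv')\prec n^{-1/2}$. Finally, $\delta^2\leq K(\sa,\ssb)\leq16+\upsilon^2$, so $|T(\bu',\bv')|\leq C$ and $T(\bu,\bv)\geq1/C$. Both claims follow.
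\end{proof}

\begin{thebibliography}{99}

\bibitem{AEKN} J. Alt, L. Erd\H{o}s, T. Kr\"uger, and Yu. Nemish. Location of the spectrum of Kronecker random matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019.

\bibitem{AGZ} G. W. Anderson, A. Guionnet, and O. Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{BT} J. Bourgain and L. Tzafriri. On a problem of Kadison and Singer. \emph{J. Reine Angew. Math.} 420, 1991.

\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp, and R. van Handel. A new approach to strong convergence. arXiv:2405.16026, 2024.

\bibitem{CGV} C.-F. Chen, J. Garza-Vargas, and R. van Handel. A new approach to strong convergence II. The classical ensembles. arXiv:2412.00593, 2024.

\bibitem{EKY} L. Erd\H{o}s, A. Knowles, and H.-T. Yau. Averaging fluctuations in resolvents of random band matrices. \emph{Ann. Henri Poincar\'e} 14, 2013.

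\bibitem{EKN} L. Erd\H{o}s, T. Kr\"uger, and Yu. Nemish. Local laws for polynomials of Wigner matrices. \emph{J. Funct. Anal.} 278, 2020.

\bibitem{FM} Z. Fan and R. Ma. Kronecker-product random matrices and a matrix least squares problem. arXiv:2406.00961, 2024.

\bibitem{FMWX} Z. Fan, C. Mao, Y. Wu, and J. Xu. Spectral graph matching and regularized quadratic relaxations II. \emph{Found. Comput. Math.} 23, 2023.

\bibitem{NS} A. Nica and R. Speicher. \emph{Lectures on the Combinatorics of Free Probability}. Cambridge University Press, 2006.

\bibitem{Tropp} J. A. Tropp. On the linear independence of spikes and sines. \emph{J. Fourier Anal. Appl.} 14, 2008.

\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
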